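\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}

\newcommand\req[1]{(\ref{#1})}
\newcommand{\E}{\textnormal{E}}
\newcommand{\Var}{\textnormal{Var}}
\newcommand{\VS}{{V\Sigma}}
\newcommand{\SV}{{\Sigma V}}
\newcommand{\Sm}{\mathcal S_{m:n}}
\newcommand{\Sp}{\mathcal S_{p}}
\newcommand{\Vm}{V_{m:n}}
\newcommand{\Wp}{W_{p}}
\newcommand{\OPT}{\textnormal{OPT}_k}
\newcommand{\SYS}{\textnormal{SYS}_k}
\newcommand{\THR}{\textnormal{THR}_k}

\title{On the average variance of subset sums: a proof by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A sample of weighted items is often stored so that the weight of a subset,
named only later, can be estimated from it. Szegedy and Thorup showed that
the average variance of such estimates is determined by two numbers: the sum
of the variances of the items, and the variance of the estimated total. They
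gave one formula for subsets of a fixed size and another for subsets that
pick items independently.

We prove both formulas with a single short calculation. The point is that,
seen from one of its members, a random subset is on average a mixture of that
member alone and the whole set. The proof uses only linearity of expectation.
It involves no covariances, and it produces the formulas directly in their
final form. It applies without change to infinite variances and to the mean
square error of biased estimators.
\end{abstract}

\section{Introduction}
When a data set is too large to keep, a database or an Internet router may
keep a sample in its place. Later a user selects some of the records, say the
traffic of one customer, and asks for their total weight. The sample was drawn
before the question was known, so it should be good for many subsets at once.

We use the model and notation of Szegedy and Thorup \cite{ST07}. Each item
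$i\in[n]=\{1,\dots,n\}$ has a weight $w_i>0$. A sampling scheme produces random
estimates $\hat w_1,\dots,\hat w_n$, with $\hat w_i=0$ for items left out of
the sample. The estimates are unbiased, $\E[\hat w_i]=w_i$, and may depend on
each other in any way. A set as a subscript denotes a sum, so the weight
$w_I=\sum_{i\in I}w_i$ of a subset $I$ is estimated by
$\hat w_I=\sum_{i\in I}\hat w_i$. Two classic measures of a scheme are
\[
\SV=\sum_{i\in[n]}\Var[\hat w_i]
\qquad\textnormal{and}\qquad
\VS=\Var[\hat w_{[n]}].
\]
The first looks only at single items, and the second only at the whole set.

\subsection{Performance measure}
To judge a scheme on the subsets in between, we draw $I$ at random,
independently of the sample, from one of two distributions:
\begin{description}
\item[$\Sm$] where all subsets with exactly $m$ items are equally likely.
\item[$\Sp$] where the items join $I$ independently, each with probability $p$.
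\end{description}
The resulting average variances are
\[
\Vm=\E_{I\leftarrow\Sm}\big[\Var[\hat w_I]\big]
\qquad\textnormal{and}\qquad
\Wp=\E_{I\leftarrow\Sp}\big[\Var[\hat w_I]\big].
\]
We take $1\le m\le n$ and $0<p\le1$, since with $m=0$ or $p=0$ the subset is
empty and there is nothing to estimate. When discussing $\Vm$ we take $n\ge2$.
Below, $\E_I$ averages over the subset, while $\E$ and $\Var$ refer to the
sample.

\subsection{The basic theorem}
The main theorem of \cite{ST07} says that the two classic measures determine
all of these averages.

\begin{theorem}[Szegedy and Thorup]\label{thm:main}
Every sampling scheme satisfies
\begin{eqnarray}
\Vm&=&\frac mn\left(\frac{n-m}{n-1}\,\SV+\frac{m-1}{n-1}\,\VS\right),
\label{eq:mn}\\
\Wp&=&p\,\big((1-p)\,\SV+p\,\VS\big).\label{eq:p}
\end{eqnarray}
\end{theorem}
We allow the variances to be infinite, with the convention $0\cdot\infty=0$.
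The theorem is the basis for the optimality results for systematic threshold
sampling in \cite{ST07} and for \textsc{VarOpt} sampling in \cite{CDKLT11}.
Our contribution is a simpler proof.

\subsection{Known proofs and techniques}

\paragraph*{The original proof}
In \cite{ST07}, $\Var[\hat w_I]$ is split into a sum of variances and a sum of
covariances over pairs of distinct items. The two sums are averaged separately.
This leaves the total covariance as an unknown, which is identified as
$\VS-\SV$ from the case $I=[n]$. Substituting and regrouping gives \req{eq:mn},
and a second calculation of the same kind gives \req{eq:p}.

\paragraph*{Independent multipliers}
Cohen, Duffield, Kaplan, Lund, and Thorup \cite{CDKLT11} extend \req{eq:p} from
random subsets to arbitrary independent, identically distributed multipliers
on the items. This does not cover $\Sm$, where the memberships are dependent,
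and they quote \req{eq:mn} from \cite{ST07}.

\paragraph*{Survey sampling}
Once the estimation errors are fixed, \req{eq:mn} is equivalent to the textbook
formula for the variance of a sum sampled without replacement \cite{Coc77}.
Quoting that formula would only move the work. Its standard derivations again
separate single items from pairs. The symmetry argument presented by Duan
\cite{Dua21}, for example, solves for the common covariance of two draws by
looking at the whole population.

\paragraph*{Size biasing}
The device we use is to single out one term of a random sum and condition on
its presence. This is the standard way of size biasing a sum; see Goldstein
and Rinott \cite{GR96} and the survey \cite{AGK19}. In sampling it goes back at
least to Midzuno \cite{Mid52}. We have not found it applied to
Theorem~\ref{thm:main}. No result from these works is needed below.

\subsection{Discussion}
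The original proof is already elementary, and ours starts from the same
inclusion probabilities. The saving is that we never separate out the pairs of
distinct items. There is then no covariance sum to introduce, average, solve
for, and substitute back, and one calculation serves both distributions.

The proof also explains the shape of the theorem. Suppose we know that $i\in I$,
and let $q$ be the chance that any given other item is in $I$ too. As far as
the mean of a sum over $I$ is concerned, we may pretend that
\[
I=\{i\}\ \textnormal{ with probability }1-q,
\qquad
I=[n]\ \textnormal{ with probability }q.
\]
The first alternative gives $\SV$ and the second gives $\VS$. The coefficients
inside the parentheses of \req{eq:mn} and \req{eq:p} are just these two
probabilities.

Finally, we never subtract one variance from another. This matters for schemes
such as priority sampling with a single sample, whose variances are infinite
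\cite{DLT07}. There the difference $\VS-\SV$ is undefined.

\subsection{Contents}
Section~\ref{S:proof} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{S:optimal} gives a self-contained derivation of its main
application, the optimality of systematic threshold sampling.
Section~\ref{S:bias} treats biased estimators, and Section~\ref{S:end}
concludes.

\section{Proof of the basic theorem}\label{S:proof}
Under either distribution, each item is in $I$ with the same probability $p$,
and given that it is, each other item is in $I$ with the same probability $q$.
For $\Sm$ we have $p=\frac mn$ and $q=\frac{m-1}{n-1}$, and for $\Sp$ we have
$q=p$. Thus \req{eq:mn} and \req{eq:p} both say that
\begin{equation}\label{eq:both}
\E_I\big[\Var[\hat w_I]\big]=p\,\big((1-q)\,\SV+q\,\VS\big).
\end{equation}

Fix the sample, and let $x_i=\hat w_i-w_i$ be the error on item $i$. Given
$i\in I$, the sum $x_I$ contains $x_i$ for certain and every other term with
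probability $q$, so its mean is $(1-q)x_i+q\,x_{[n]}$. Hence
\begin{equation}\label{eq:key}
\E_I\big[x_I^2\big]
=\E_I\Big[\sum_{i\in I}x_i\,x_I\Big]
=\sum_{i\in[n]}p\,x_i\big((1-q)x_i+q\,x_{[n]}\big)
=p\,\Big((1-q)\sum_{i\in[n]}x_i^2+q\,x_{[n]}^2\Big).
\end{equation}
The two ends of \req{eq:key} are finite, non-negative combinations of squares
$x_J^2$ with $J\subseteq[n]$. Taking the expectation over the sample turns each
$x_J^2$ into $\Var[\hat w_J]$, finite or not. This gives \req{eq:both}, and
Theorem~\ref{thm:main} is proved.

\section{Optimal and near-optimal schemes}\label{S:optimal}
For completeness, we now derive the comparison of threshold sampling and
systematic threshold sampling with the optimum from \cite{ST07}. It rests on
two known facts: both schemes minimize $\SV$ \cite{DLT07}, and the systematic
one has $\VS=0$ \cite{SSW92}. We include short proofs of both.

Fix an integer $k$ with $1\le k<n$. By continuity, there is a threshold
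$\tau>0$ such that the probabilities $\pi_i=\min\{1,w_i/\tau\}$ sum to $k$.
Both schemes sample item $i$ with probability $\pi_i$, and then give it the
estimate $t_i=w_i/\pi_i=\max\{w_i,\tau\}$. Threshold sampling, $\THR$, treats
the items independently. Systematic threshold sampling, $\SYS$, cuts $[0,k)$
into half-open intervals of lengths $\pi_1,\dots,\pi_n$, draws $u$ uniformly
from $[0,1)$, and samples the items whose intervals contain one of the points
$u,u+1,\dots,u+k-1$. The superscript $\OPT$ denotes the minimum over all
unbiased schemes whose expected number of non-zero estimates is at most $k$.

Consider any such scheme. In expectation at least $n-k$ of its estimates are
zero, and each of these has $(\hat w_i-t_i)^2\ge\tau^2$. By unbiasedness,
\[
\SV+\sum_{i\in[n]}(w_i-t_i)^2
=\E\Big[\sum_{i\in[n]}(\hat w_i-t_i)^2\Big]\ \ge\ (n-k)\,\tau^2 .
\]
For $\THR$ and $\SYS$ this is an equality: a sampled item has $\hat w_i=t_i$,
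an unsampled item has $t_i=\tau$, and the expected number of unsampled items is
exactly $n-k$. The sum on the left does not depend on the scheme, so both
schemes minimize $\SV$.

No interval is longer than $1$, so $\SYS$ samples exactly $k$ items. These
include all items with $w_i\ge\tau$, and each of the others gets the estimate
$\tau$. The estimated total is therefore constant, and $\SYS$ has $\VS=0$. For
$\THR$, independence gives $\VS=\SV$.

The coefficients in \req{eq:both} are non-negative, so $\SYS$ minimizes the
average variance, with value $p(1-q)\,\SV^{\OPT}$. The value for $\THR$ is
$p\,\SV^{\OPT}$. In other words,
\[
\Vm^{\OPT}=\Vm^{\SYS}=\frac{n-m}{n-1}\,\Vm^{\THR}
\qquad\textnormal{and}\qquad
\Wp^{\OPT}=\Wp^{\SYS}=(1-p)\,\Wp^{\THR}.
\]

\section{Biased estimators}\label{S:bias}
Identity \req{eq:key} holds for all real numbers $x_1,\dots,x_n$. Unbiasedness
was used only to call $\E[x_J^2]$ a variance. Without it, $\E[x_J^2]$ is the
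mean square error of $\hat w_J$, and the same lines prove \req{eq:mn} and
\req{eq:p} with mean square errors throughout, an extension noted in
\cite{ST07}. To get the formulas for the variances of biased estimators, take
$x_i=\hat w_i-\E[\hat w_i]$ instead.

\section{Concluding remarks}\label{S:end}
We obtained both formulas of Szegedy and Thorup from the mean of a subset sum
given one member of the subset. Nothing about the distribution of $I$ was used
beyond the two numbers $p$ and $q$. Hence \req{eq:both} also gives the average
variance when memberships are only pairwise independent, or when $I$ is a
random block of a balanced incomplete block design, and systematic threshold
sampling is optimal for these averages as well.

\end{document}
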